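# Arthur packets of complex classical groups by condensation of determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mœglin and Renard proved that the unipotent Arthur packets of a complex classical group are the packets of Barbasch and Vogan, with the same internal parametrization. We give a short proof. The twisted character that defines a packet is a product of determinants, which we compute from Dodgson's condensation identity and unique factorization. Neither the Howe correspondence nor a multiplicity one theorem is needed. The same formula shortens the proof that all other packets arise by irreducible parabolic induction.

## 1. Introduction

Throughout, $G$ is a complex symplectic or special orthogonal group. To a parameter $\psi$ and a character $\eta$ of its component group $A(\psi)$, Arthur [Art] attaches a representation $X_\eta$ of $G$. It is specified only by character identities, one of which involves a twisted character of $\mathrm{GL}_N(\mathbb C)$, and a priori it may be reducible. When $\psi$ is given by an even special nilpotent orbit, Barbasch and Vogan [BV] had earlier constructed representations $X^{BV}_\eta$, each irreducible or zero. The main theorem of Mœglin and Renard [MR, Théorème 10.1] is the equality $X_\eta=X_\eta^{BV}$. We prove it here by a direct computation.

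The difficulty is that the twisted identity is not in [BV]. The proof in [MR] goes around it. It uses the theorem of [Mœ], based on the Howe correspondence, that the nonzero $X_\eta$ are irreducible and distinct. It combines this with the ordinary transfer formulas of [BV, §12]. For real classical groups, Adams, Arancibia Robert and Mezo [AAM] do establish the twisted identity for the packets of [ABV], using microlocal geometry and twisted Kazhdan–Lusztig–Vogan polynomials.

Over $\mathbb C$ much less is required. Virtual representations are polynomials in variables $x_{a,b}=x_{-a,-b}$, and both parabolic induction and ordinary transfer are multiplication. The trivial character of $\mathrm{GL}_d(\mathbb C)$ becomes a centrosymmetric determinant, so it factors as $U_dV_d$. We show that the twisted character of a unipotent parameter of good parity, with blocks $d_1\le d_2\le\cdots$, is
$$V_{d_1}U_{d_2}V_{d_3}U_{d_4}\cdots .$$
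The $X_\eta$ are read off from this product, and Schur–Weyl duality identifies the result with the character formula of Barbasch and Vogan. Apart from standard facts on principal series and the theorems that define the two families, we use only the irreducibility of representations of $\mathrm{GL}_N(\mathbb C)$ induced from unitary characters.

Several ingredients have a history. The link between Dodgson's identity and ends of complementary series is due to Chenevier and Renard [CR]; see [BR, §14] for the complex case. The device of adding two equal blocks is Barbasch's [Bar]. Both are used in [MR, §11] to prove irreducibility. Mœglin and Waldspurger [MW] computed $p$-adic twisted characters recursively from induced representations. A product form of the Barbasch–Vogan characters is contained in [BV, Proposition 6.6]; see also [TWZ, §2]. Our contribution is the computation of the twisted character in Section 4 and the divisibility argument of Section 7.

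Section 2 sets up the polynomial ring, and Section 3 restates Arthur's definition in it. Section 4 computes the twisted character, and Section 5 deduces the packets. The main theorem is proved in Section 6. Section 7 recovers the description of the packets of arbitrary parameters [MR, Théorème 6.12]. Only there do we use, as [MR] does, a theorem of Vogan on degenerate principal series. Metaplectic groups lie outside the main theorem and are not considered.

## 2. Notation and generalities on representations

### 2.1. The groups

We distinguish three cases:

- **B**: $G=\mathrm{SO}_{2n+1}(\mathbb C)$ and $\widehat G=\mathrm{Sp}_{2n}(\mathbb C)$.
- **C**: $G=\mathrm{Sp}_{2n}(\mathbb C)$ and $\widehat G=\mathrm{SO}_{2n+1}(\mathbb C)$.
- **D**: $G=\mathrm{SO}_{2n}(\mathbb C)$ and $\widehat G=\mathrm{SO}_{2n}(\mathbb C)$.

Let $N$ be the dimension of the standard representation of $\widehat G$. The *good parity* is even in case B and odd in cases C and D. The Weyl group $W$ is the group $W_n$ of signed permutations, except in case D, where it has index two in $W_n$.

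Representations are Harish-Chandra modules of finite length. In case D, Arthur's packets are defined up to conjugation by $\mathrm O_{2n}(\mathbb C)$, so we identify each irreducible representation with its conjugate.

### 2.2. The Grothendieck ring

For $a-b\in\mathbb Z$ put $\chi_{a,b}(z)=z^a\bar z^b$. Let $X(\lambda,\mu)$ be the principal series induced from $\bigotimes_i\chi_{\lambda_i,\mu_i}$. Let $\bar X(\lambda,\mu)$ be its constituent containing the $K$-type of extremal weight $\lambda-\mu$.

By [Zhe], the class of $X(\lambda,\mu)$ depends only on the Weyl orbit of $(\lambda,\mu)$, and these orbits classify the irreducible representations. The constituent $\bar X(\lambda,\mu)$ occurs once. Every other constituent $\bar X(\lambda',\mu')$ has the same infinitesimal character and satisfies $\|\lambda'-\mu'\|>\|\lambda-\mu\|$. Thus the principal series form a basis of the Grothendieck group. The same holds for $\mathrm{GL}_d(\mathbb C)$.

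Let $\mathcal R$ be the polynomial ring over $\mathbb Q$ in variables $x_{a,b}$, with the identification $x_{a,b}=x_{-a,-b}$. The rule
$$X(\lambda,\mu)\longmapsto\prod_i x_{\lambda_i,\mu_i}$$
identifies the rational Grothendieck group of $G$ with the part of $\mathcal R$ of degree $n$. The same rule assigns an element $[\tau]\in\mathcal R$ to a representation $\tau$ of $\mathrm{GL}_d(\mathbb C)$. Write $\star$ for normalized parabolic induction. By induction in stages, the class of $\tau\star X$ is $[\tau]X$.

Grade $\mathcal R$ by giving $x_{a,b}$ the *height* $(a-b)^2$. The *initial part* of a polynomial is its component of least height; it is multiplicative. A polynomial is *monic* if its initial part is a single monomial with coefficient $1$.

### 2.3. Determinants

Put $I_d=\{-\frac{d-1}2,-\frac{d-3}2,\dots,\frac{d-1}2\}$ and $\chi^{(d)}=\chi\circ\det_d$. By the Weyl denominator formula, the trivial representation of a complex group equals $\sum_w\operatorname{sgn}(w)X(\rho,w\rho)$. Hence
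$$[\chi_{a,b}^{(d)}]=\det(x_{a+i,\,b+j})_{i,j\in I_d}.\tag{2.1}$$
This holds already in the Grothendieck group of $\mathrm{GL}_d(\mathbb C)$, before the variables are identified. The determinant is monic, and its initial monomial is the diagonal term.

Let $E=\mathbb C^{I_d}$, with basis $(e_i)$. Let $E^\pm$ be the eigenspaces of $e_i\mapsto e_{-i}$. Their bases are the vectors $e_i\pm e_{-i}$ for $i>0$, together with $e_0\in E^+$ when $d$ is odd, ordered by increasing $i$. The matrix $M_d=(x_{i,j})_{i,j\in I_d}$ preserves both eigenspaces. Define
$$U_d=\det(M_d|E^+),\qquad V_d=\det(M_d|E^-).$$
Their degrees are $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$, and $[1^{(d)}]=U_dV_d$. They are monic, with initial monomials $\prod x_{i,i}$ taken over $i\ge0$ and $i>0$ in $I_d$ respectively.

The entries of the two blocks are independent linear forms in the variables. Their leading principal minors are the $U_{d-2j}$ and the $V_{d-2j}$. A generic determinant is irreducible, so:

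> $U_0=V_0=V_1=1$, and the remaining $U_d$, $V_d$ are pairwise non-proportional primes of $\mathcal R$.

The denominator formula also shows that the trivial representations of $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n}$ are $V_{2n}$, $V_{2n+1}$ and $U_{2n-1}$.

For $c\geq1$ put $\Delta_c^\pm=[\chi^{(c)}_{1/2,\,\pm1/2}]$.

**Lemma 2.1.** *We have*
$$\Delta_c^++(-1)^c\Delta_c^-=U_{c-1}V_{c+1},\qquad \Delta_c^+-(-1)^c\Delta_c^-=V_{c-1}U_{c+1}.$$

*Proof.* Let $M=M_{c+1}$ and $t=c/2$. Cramer's rule and (2.1) give
$$(M^{-1})_{t,t}=\frac{\Delta_c^+}{\det M},\qquad (M^{-1})_{t,-t}=\frac{(-1)^c\Delta^-_c}{\det M}.$$
The sum and the difference of these entries are the last diagonal entries of $M^{-1}$ on $E^+$ and on $E^-$. These equal $U_{c-1}/U_{c+1}$ and $V_{c-1}/V_{c+1}$. Multiply by $\det M=U_{c+1}V_{c+1}$. ∎

## 3. Arthur parameters and packets

### 3.1. Parameters

We view a parameter $\psi:\mathbb C^\times\times\mathrm{SL}_2(\mathbb C)\to\widehat G$ as a representation $\bigoplus_i\chi_i\boxtimes R_{d_i}$ of dimension $N$. The $\chi_i$ are unitary and $R_d$ is irreducible of dimension $d$. We abbreviate $1\boxtimes R_d$ to $R_d$ and set $R_0=0$. For any such sum, self-dual or not, the representation
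$$\Pi_\psi=\chi_1^{(d_1)}\star\chi_2^{(d_2)}\star\cdots$$
of the general linear group is irreducible [Vog].

Let $A(\psi)$ be the component group of the centralizer of $\psi$, modulo the image of the centre of $\widehat G$. Write
$$\psi=\varphi\oplus\varphi^*\oplus\psi_{bp},$$
where $\psi_{bp}$ collects the summands $R_d$ with $d$ of good parity. We say that $\psi$ has *good parity* if $\psi=\psi_{bp}$.

If $R_d$ has multiplicity $m_d$ in $\psi_{bp}$, the centralizer of $\psi_{bp}$ is $\prod_d\mathrm O_{m_d}$, subject to the determinant condition in cases C and D. The centralizer of $\psi$ is the product of this group with a connected group. Hence $A(\psi)=A(\psi_{bp})$, and $\psi(1,-1)$ has trivial image in $A(\psi)$.

### 3.2. Transfer

Let $\theta$ be the pinned duality involution of $\mathrm{GL}_N(\mathbb C)$. We recall what the definitions of [Art, §2.2] say over $\mathbb C$.

Ordinary and twisted transfer commute with parabolic induction. Each takes a principal series to the standard module with the corresponding Langlands parameter. In the twisted case, $\theta$ acts on this module with the Whittaker normalization. In particular, ordinary transfer from a product of two classical groups is multiplication in $\mathcal R$.

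Only self-dual constituents contribute to a twisted character. By the triangularity recalled in §2.2, the twisted character of any representation $\widetilde\Pi$ of $\mathrm{GL}_N(\mathbb C)\rtimes\langle\theta\rangle$ is therefore the transfer of a unique polynomial $\operatorname{tw}(\widetilde\Pi)$. This polynomial is additive in exact sequences. For the natural action of $\theta$ on an induced representation,
$$\operatorname{tw}(\tau\star\widetilde\Pi\star\tau^\theta)=[\tau]\operatorname{tw}(\widetilde\Pi).\tag{3.1}$$

An irreducible self-dual representation has two extensions, whose polynomials are opposite. Arthur chooses the extension inherited from the standard module. By triangularity again, it is the one whose polynomial is monic, and the initial monomial records the Langlands parameter.

Let $S(\psi)$ be this monic polynomial for $\Pi_\psi$. Products of monic polynomials are monic, so (3.1) gives, for all $\varphi$ and $\psi'$,
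$$S(\varphi\oplus\varphi^*\oplus\psi')=[\Pi_\varphi]\,S(\psi').\tag{3.2}$$

### 3.3. Packets

**Theorem 3.1** (Arthur [Art, Theorem 2.2.1]). *There are unitary representations $X_\eta$ of $G$, possibly zero, indexed by the characters of $A(\psi)$, with the following property. If $s\in\widehat G$ centralizes $\psi$ and $s^2=1$, and if $\psi_\pm$ are the eigenspaces of $s$, then*
$$\sum_\eta\eta(s)X_\eta=S(\psi_+)S(\psi_-).\tag{3.3}$$

Arthur's additional sign $\eta(\psi(1,-1))$ equals $1$ by §3.1. Every element of $A(\psi)$ is represented by such an $s$, so (3.3) determines the $X_\eta$.

We may choose the representatives to be trivial on $\varphi\oplus\varphi^*$. Then (3.2) gives
$$X_\eta(\psi)=\Pi_\varphi\star X_\eta(\psi_{bp}).\tag{3.4}$$

## 4. The twisted character for $\mathrm{GL}_N$

**Lemma 4.1.** *Let $\psi$ be a parameter and let $d\ge2$ have good parity. Then*
$$S(\psi\oplus R_{d-2}\oplus R_d)/S(\psi)\in\{U_{d-2}V_d,\ V_{d-2}U_d\}.$$

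*Proof.* Put $c=d-1$. Apply Dodgson's identity (the Desnanot–Jacobi identity) to $(x_{i,j})_{i,j\in I_d}$ before identifying the variables. By (2.1), it says that in the Grothendieck group of $\mathrm{GL}_{2c}(\mathbb C)$,
$$\chi^{(c)}_{\frac12,\frac12}\star\chi^{(c)}_{-\frac12,-\frac12}
=1^{(d-2)}\star1^{(d)}+\chi^{(c)}_{\frac12,-\frac12}\star\chi^{(c)}_{-\frac12,\frac12}.$$
All the characters on the right are unitary. Therefore
$$\chi^{(c)}_{\frac12,\frac12}\star\Pi_\psi\star\chi^{(c)}_{-\frac12,-\frac12}$$
has exactly two constituents. They are $\Pi_{\psi\oplus R_{d-2}\oplus R_d}$ and $\Pi_{\varphi\oplus\varphi^*\oplus\psi}$, where $\varphi=\chi_{1/2,-1/2}\boxtimes R_c$.

Both are self-dual, so the composition factors under the extended group are extensions of these two. By (3.1) and (3.2), there are signs $\varepsilon,\varepsilon'$ with
$$\Delta_c^+S(\psi)=\varepsilon\, S(\psi\oplus R_{d-2}\oplus R_d)+\varepsilon'\Delta_c^-S(\psi).$$
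The initial monomial of $\Delta_c^+$ has height $0$, and that of $\Delta^-_c$ has height $c>0$. Comparing initial parts gives $\varepsilon=1$. Now apply Lemma 2.1. ∎

We write a parameter of good parity as
$$\psi=R_{d_1}\oplus\dots\oplus R_{d_k},\qquad d_1\le\dots\le d_k.\tag{4.1}$$
The number $k$ is odd in case C and even in case D. In case B we allow blocks equal to $0$ and require $k$ to be odd.

**Theorem 4.2.** *For $\psi$ as in (4.1),*
$$S(\psi)=V_{d_1}U_{d_2}V_{d_3}U_{d_4}\cdots.$$

*Proof.* Call the right side $\Phi(\psi)$. We argue by induction on $N$. Both sides equal $1$ when $N\le1$. If a positive block $d$ is repeated, removing two copies divides both sides by $U_dV_d$, by (3.2). So assume that the positive blocks are distinct and that $S(\psi)\ne\Phi(\psi)$.

Choose any block $d\ge2$, and let $\psi^\flat$ be obtained by lowering it to $d-2$. The order of the blocks is preserved. Since
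$$\psi\oplus R_{d-2}\oplus R_{d-2}=\psi^\flat\oplus R_{d-2}\oplus R_d,$$
formula (3.2) and Lemma 4.1 give
$$S(\psi)/S(\psi^\flat)\in\{V_d/V_{d-2},\ U_d/U_{d-2}\}.$$
By induction $S(\psi^\flat)=\Phi(\psi^\flat)$, and one of the two ratios is $\Phi(\psi)/\Phi(\psi^\flat)$. Our assumption forces the other one, so
$$\frac{S(\psi)}{\Phi(\psi)}=\left(\frac{U_dV_{d-2}}{V_dU_{d-2}}\right)^{\pm1}.$$

By unique factorization, the right side determines $d$. Hence $\psi$ has only one block $d\geq2$. In cases B and C this means $\psi=R_d$ and $S(\psi)=V_{d-2}U_d/U_{d-2}$. In case D it means $\psi=R_1\oplus R_d$ and $S(\psi)=U_{d-2}V_d/V_{d-2}$. Since $S(\psi)$ is a polynomial, case C is settled and only two possibilities remain:
$$S(R_2)=U_2,\qquad\text{or}\qquad S(R_1\oplus R_3)=U_1V_3 .$$

To exclude them, apply (3.3) to the parameter $R_2\oplus R_2$ of $\mathrm{SO}_5$, respectively $R_1\oplus R_3\oplus R_3$ of $\mathrm{Sp}_6$. In each case the component group has order two. For its nontrivial character $\eta$, formula (3.2) and Lemma 2.1 would give, respectively,
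$$2X_\eta=U_2V_2-U_2^2=-2\Delta_1^-U_2,$$
$$2X_\eta=U_3V_3-V_3\cdot U_1V_3=-2\Delta_2^-V_3 .$$
Here $U_2$ is a sum of two principal series of $\mathrm{SO}_3$, and $V_3$ is the trivial representation of $\mathrm{Sp}_2$. So $X_\eta$ would be the negative of a nonzero induced representation, which is impossible. ∎

## 5. Description of the packets of good parity

Keep the notation (4.1), and put
$$J=\{i<k:\ i+d_i\text{ is odd}\},\qquad J^*=\{i\in J:\ d_i<d_{i+1}\}.$$
The pairs $(i,i+1)$ with $i\in J$ are disjoint. Let $Q$ be the product of the factors of $S(\psi)$ at the unpaired positions. In cases B, C, D respectively,
$$Q=V_{d_k},\qquad Q=V_{d_1},\qquad Q=V_{d_1}U_{d_k},$$
with $Q=1$ if $k=0$.

For $b\le a$ of good parity, define
$$P^\pm_{b,a}=\begin{cases}\frac12(V_bU_a\pm U_bV_a)&\text{in case B},\\[2pt] \frac12(U_bV_a\pm V_bU_a)&\text{in cases C and D}.\end{cases}$$
By the definition and Lemma 2.1,
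$$P^+_{a,a}=U_aV_a,\qquad P^-_{a,a}=0,\qquad P^\pm_{c-1,c+1}=\Delta^\pm_c.\tag{5.1}$$

Every element of $A(\psi)$ is represented by some $s$ acting on $R_{d_i}$ by a sign $s_i$, with $\prod s_i=1$ in cases C and D. For $i\in J$ set
$$\omega_i(s)=s_{i+1}\cdots s_k.$$
For $i\in J^*$, this is the product of the determinants of the groups $\mathrm O_{m_d}$ with $d>d_i$. It is trivial on the centre of $\widehat G$, because $k-i$ is even in cases B and D. Thus it is a character of $A(\psi)$. These characters are independent, since changing both $s_i$ and $s_{i+1}$ changes only $\omega_i$.

**Proposition 5.1.** *If $\eta=\prod_{i\in T}\omega_i$ with $T\subset J^*$, then*
$$X_\eta=Q\prod_{i\in J\setminus T}P^+_{d_i,d_{i+1}}\prod_{i\in T}P^-_{d_i,d_{i+1}}.$$
*For every other character $\eta$, we have $X_\eta=0$.*

*Proof.* By Theorem 4.2, each block contributes a letter $U$ or $V$ to $S(\psi)$, and a letter to $S(\psi_+)S(\psi_-)$. We compare the two letters.

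In case B, a block has the letter $V$ exactly when an even number of blocks follow it. So the letter at position $j$ changes exactly when $\prod_{l>j}(s_ls_j)=-1$.

In cases C and D, a block has the letter $V$ exactly when an even number of blocks precede it. So the letter changes exactly when $\prod_{l<j}(s_ls_j)=-1$.

In every case the relevant product equals $\omega_i(s)$ if $j\in\{i,i+1\}$ with $i\in J$, and equals $1$ if $j$ is unpaired. Thus $S(\psi_+)S(\psi_-)$ is the product $F_s$ obtained from $S(\psi)$ by exchanging the two letters in each pair with $\omega_i(s)=-1$. That is,
$$\sum_\eta\eta(s)X_\eta=F_s=Q\prod_{i\in J}\bigl(P^+_{d_i,d_{i+1}}+\omega_i(s)P^-_{d_i,d_{i+1}}\bigr).\tag{5.2}$$
Expand the product and compare characters of $A(\psi)$. ∎

**Example 5.2.** For $\mathrm{Sp}_{28}$ and the blocks $(1,1,3,5,5,5,9)$, the pairs are $(1,3)$, $(5,5)$ and $(5,9)$. The packet consists of the four products $P^\pm_{1,3}\,U_5V_5\,P^\pm_{5,9}$.

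## 6. Comparison with the packets of Barbasch and Vogan

### 6.1. The Barbasch–Vogan parametrization

Let $\mathcal U$ be an even special nilpotent orbit in the Lie algebra of $\widehat G$, and let $\psi$ be its parameter. Let $\lambda$ be half the neutral element of an associated $\mathfrak{sl}_2$-triple, and $W_\lambda$ its stabilizer. After conjugating by $W_n$, we assume all $\lambda_i\ge0$.

The packet of Barbasch and Vogan consists of the irreducible representations of infinitesimal character $(\lambda,\lambda)$ whose wave front set is the closure of the orbit dual to $\mathcal U$. By [BV, Theorem III], its members $X^{BV}_\eta$ are indexed by the characters of Lusztig's quotient $\bar A(\mathcal U)$ of $A(\psi)$, in such a way that
$$\sum_\eta\eta(s)X_\eta^{BV}=\Theta(\sigma_s),\qquad
\Theta(\sigma):=\frac1{|W_\lambda|}\sum_{w\in W}\operatorname{tr}\sigma(w)\,X(\lambda,w\lambda).\tag{6.1}$$
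Here $\sigma_s\otimes\operatorname{sgn}$ is the representation labelled $(s,1)$ in Lusztig's family attached to $\mathcal U$. The quotients of $\mathcal U$ and of its dual orbit are identified by tensoring with the sign, as in [MR, Remarque 10.2]. We set $X_\eta^{BV}=0$ if $\eta$ does not factor through $\bar A(\mathcal U)$.

We recall these labels in the classical types ([Lus, §§4.5, 4.6, 13.1], [CM, §10.1], [Som, §5]). The irreducible representations $\sigma_{\alpha,\beta}$ of $W_n$ are indexed by pairs of partitions. The trivial one is $\sigma_{(n),\emptyset}$, and $\sigma_{\alpha,\beta}\otimes\operatorname{sgn}=\sigma_{\beta^t,\alpha^t}$. In case D one restricts to $W$, taking one of the two constituents if $\alpha=\beta$. The blocks of $\mathcal U$ all have the same parity, so there are two possibilities.

*Good parity.* The characters of $\bar A(\mathcal U)$ are the products of the $\omega_i$, $i\in J^*$. The symbol of the Springer representation $\sigma_1\otimes\operatorname{sgn}$ has rows $(z_1,z_3,\dots)$ and $(z_2,z_4,\dots)$, where $z_i=\lfloor(d_i+i-1)/2\rfloor$. Its two partitions therefore have parts
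$$(\lfloor d_1/2\rfloor,\lfloor d_3/2\rfloor,\dots)\quad\text{and}\quad(\lceil d_2/2\rceil,\lceil d_4/2\rceil,\dots).$$
The symbol labelled $(s,1)$ is obtained by exchanging $z_i$ and $z_{i+1}$ for each $i\in J^*$ with $\omega_i(s)=-1$. For such $i$ we have $z_{i+1}-z_i=(d_{i+1}-d_i)/2$. So the exchange amounts to interchanging $d_i$ and $d_{i+1}$ in the two lists above.

*Bad parity.* The blocks are $c_1,c_1,c_2,c_2,\dots$, and $A(\psi)$ is trivial. The partitions of the Springer representation have parts $(\lfloor c_j/2\rfloor)_j$ and $(\lceil c_j/2\rceil)_j$. Here we put $F_1=\prod_jU_{c_j}V_{c_j}$, which equals $X_1$ by (3.4).

Given a product $F$ of polynomials $U_d$ and $V_d$, let $\sigma(F)=\sigma_{\alpha,\beta}$, where the column lengths of $\alpha$ are the degrees of the factors $U_d$, and those of $\beta$ are the degrees of the factors $V_d$. In both parities, the description above says that
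$$\sigma_s\text{ is a constituent of }\sigma(F_s)|_W.\tag{6.2}$$

### 6.2. A lemma on products of minors

The following is a form of [BV, Proposition 6.6]; we give a direct proof. Let $\Theta_n$ be defined like $\Theta$, with $W_n$ and the stabilizer $W_{n,\lambda}$ in place of $W$ and $W_\lambda$.

**Lemma 6.1.** *Let $F$ be a product of polynomials $U_d$ and $V_d$ whose indices all have the same parity. Suppose that $F$ has degree $n$ and initial monomial $X(\lambda,\lambda)$, with all $\lambda_i\ge0$. Then $\Theta_n(\sigma(F))=F$, and the $W_{n,\lambda}$-fixed space of $\sigma(F)$ is a line.*

*Proof.* Take $E=\mathbb C^{I_L}$ with $L$ large and of the given parity. View polynomials as functions on $\mathrm{GL}(E^+)\times\mathrm{GL}(E^-)$. Give $E^{\otimes n}$ the orthonormal basis $e_\mu=e_{\mu_1}\otimes\dots\otimes e_{\mu_n}$, and let $W_n$ act by $we_\mu=e_{w\mu}$. Then $X(\lambda,\mu)$ is the function $g\mapsto\langle e_\lambda,ge_\mu\rangle$. Schur–Weyl duality gives
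$$E^{\otimes n}=\bigoplus_{\alpha,\beta}\sigma_{\alpha,\beta}\otimes\mathbb S_\alpha E^+\otimes\mathbb S_\beta E^-.$$
Thus $\Theta_n(\sigma_{\alpha,\beta})$ is a multiple of $g\mapsto\langle v,gv\rangle$, where $v$ is the projection of $e_\lambda$ onto the summand $(\alpha,\beta)$.

Grade $E$ by $\deg e_i=|i|$. Then $v$ has degree $\sum\lambda_i$. The basis vectors of each $E^\pm$ have strictly increasing degrees. Hence the part of least degree in $\mathbb S_\alpha E^+\otimes\mathbb S_\beta E^-$ is the line spanned by the highest weight vector $v_0$, in which each column is filled with the first basis vectors.

For $\sigma_{\alpha,\beta}=\sigma(F)$, the degrees of the vectors filling these columns are exactly the $\lambda_i$. So $v\in\sigma(F)\otimes v_0$. The coefficient of $v_0$ in $gv_0$ is a product of leading principal minors, one for each column, and this product is $F$. Therefore $\Theta_n(\sigma(F))$ is a multiple of $F$.

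The multiplier is the coefficient of $X(\lambda,\lambda)$, namely $\dim\sigma(F)^{W_{n,\lambda}}$. This is the multiplicity of $\sigma(F)$ in the span of the $e_{w\lambda}$. That span is a full weight space for the torus acting by $e_i\mapsto t_{|i|}e_i$. In $\mathbb S_\alpha E^+\otimes\mathbb S_\beta E^-$, the corresponding weight space is $\mathbb Cv_0$. The multiplicity is therefore $1$. ∎

### 6.3. The main theorem

**Theorem 6.2.** *Let $\mathcal U$ be an even special nilpotent orbit, with parameter $\psi$. Then $X_\eta=X_\eta^{BV}$ for every character $\eta$ of $A(\psi)$. In particular the two packets coincide, and $X_\eta\ne0$ exactly when $\eta$ factors through $\bar A(\mathcal U)$.*

*Proof.* We have $\sum_\eta\eta(s)X_\eta=F_s$, and $F_s$ has initial monomial $X(\lambda,\lambda)$. By (6.1) and Fourier inversion on $A(\psi)$, it suffices to prove $\Theta(\sigma_s)=F_s$. In cases B and C this is (6.2) together with Lemma 6.1. In case D, write $\sigma(F_s)=\sigma_{\alpha,\beta}$.

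Suppose first that the parity is good. Then $\lambda$ has a zero coordinate, so $W_\lambda$ has index two in $W_{n,\lambda}$. The character of $\sigma_{\alpha,\beta}\oplus\sigma_{\beta,\alpha}$ equals $2\operatorname{tr}\sigma_{\alpha,\beta}$ on $W$ and vanishes elsewhere. Hence
$$\Theta(\sigma_{\alpha,\beta}|_W)=\Theta_n(\sigma_{\alpha,\beta})+\Theta_n(\sigma_{\beta,\alpha}).$$
The first term on the right is $F_s$. In $F_s$, the $j$-th letter $U$ comes after the $j$-th letter $V$, so $|\alpha|>|\beta|$. In particular $\sigma_{\alpha,\beta}|_W=\sigma_s$. The degrees in $E^+$ are $0,1,\dots$ and those in $E^-$ are $1,2,\dots$. Thus the least degree in $\mathbb S_\beta E^+\otimes\mathbb S_\alpha E^-$ exceeds $\sum\lambda_i$ by $|\alpha|-|\beta|$. The projection of $e_\lambda$ onto that summand is zero, and so is the second term.

Suppose now that the parity is bad. Then $\alpha=\beta$ and $W_\lambda=W_{n,\lambda}$. The character of $\sigma_{\alpha,\alpha}$ vanishes off $W$, and $\sigma_{\alpha,\alpha}|_W=\sigma_1\oplus\sigma_1'$. Hence $F_1=\Theta(\sigma_1)+\Theta(\sigma'_1)$. By Lemma 6.1, one of the two constituents has no $W_\lambda$-fixed vector, so $\Theta$ vanishes on it. This constituent is $\sigma_1'$, because $\Theta(\sigma_1)=X_1^{BV}\ne0$. ∎

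**Remarks 6.3.** (a) The Barbasch–Vogan labels can also be characterized by the transfer formula [BV, Corollary 12.4], which is how they enter [MR]. It says that $\sum_\eta\eta(s)X^{BV}_\eta$ is the transfer of the corresponding sum at the identity for the endoscopic group. With that characterization, Theorem 6.2 follows from (3.3) and the case $s=1$ of the proof. Only the symbol of the Springer representation is then needed.

(b) In case D with good parity, nothing is lost by working modulo $\mathrm O_{2n}$. A sign change on a zero coordinate of $\lambda$ preserves every $\Theta(\sigma_s)$, so each $X_\eta^{BV}$ is isomorphic to its conjugate.

## 7. Irreducibility for arbitrary parameters

**Theorem 7.1.** *For every parameter $\psi=\varphi\oplus\varphi^*\oplus\psi_{bp}$,*
$$X_\eta(\psi)=\Pi_\varphi\star X^{BV}_\eta(\psi_{bp}).$$
*The nonzero representations among these are irreducible and pairwise inequivalent.*

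The formula follows from (3.4) and Theorem 6.2. Inequivalence holds because $\mathcal R$ is a domain. For irreducibility we follow the plan of [Bar] and [MR, §11], with divisibility in place of the study of $K$-types or exponents.

### 7.1. Vogan's criterion

**Theorem 7.2** (Vogan; see [Bar, Theorem 14.1]). *Let $P$ be a parabolic subgroup of $G$ whose Richardson orbit $\mathcal O$ is even and has normal closure. If $T^*(G/P)\to\overline{\mathcal O}$ is birational, then every unitary character of $P$ induces irreducibly to $G$.*

Fix a positive integer $L$ of good parity. Let $G_0$ be the trivial group in case C, and $\mathrm{SO}_{L+1}$ in cases B and D.

**Corollary 7.3.** *If the $\chi_j$ are unitary and $a_j\le L$, then $\chi_1^{(a_1)}\star\dots\star\chi_r^{(a_r)}\star1_{G_0}$ is irreducible.*

*Proof.* Order the $a_j$ decreasingly. Consider the partition with columns $a_1,a_1,a_2,a_2,\dots$, preceded by a column of length $L+1$ in the orthogonal cases. Its rows are all even in the symplectic case and all odd otherwise. It defines an even orbit whose Jacobson–Morozov parabolic has Levi factor $\prod\mathrm{GL}_{a_j}\times G_0$. The moment map of this parabolic is birational onto the orbit closure.

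By [KP, Theorem 16.2], the closure is normal unless it has a minimal degeneration of type (e). That would require an orthogonal partition $(2m,2m)$ after deleting rows and columns. But deleting a column switches both the type of the form and the parity of the rows. Every orthogonal partition obtained in this way therefore has only odd rows. ∎

### 7.2. Two lemmas

**Lemma 7.4.** *Let $Y$ be a representation and suppose $[\tau]Y=Z_1+Z_2$, where $Z_1$ is irreducible and $Z_2$ is irreducible or zero. If $Z_2=0$, or if $[\tau]$ does not divide $Z_1$, then $Y$ is irreducible.*

*Proof.* Suppose $Y=Y_1+Y_2$ with $Y_1,Y_2$ nonzero representations. The nonzero representations $[\tau]Y_1$ and $[\tau]Y_2$ must then be $Z_1$ and $Z_2$ in some order. This contradicts either hypothesis. ∎

**Lemma 7.5.** *Let $a,b,d$ have good parity and $c,c'$ bad parity.*

1. *Each of $U_d$, $V_d$, $\Delta_c^+$ is prime to $[\Pi_\varphi]$ and to $\Delta^-_{c'}$.*
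2. *If $b<a$, then $P^\pm_{b,a}$ is prime to $U_d$ and $V_d$.*

*Proof.* (1) The initial monomials of $U_d$, $V_d$ and $\Delta_c^+$ contain only variables $x_{t,t}$ with $2t+1$ an integer of good parity. Those of $[\Pi_\varphi]$ and $\Delta^-_{c'}$ contain no such variable. A common divisor thus has constant initial part. Being homogeneous for the ordinary degree, it is constant.

(2) Grade by degree in the entries of the block $E^+$. The terms $U_aV_b$ and $U_bV_a$ have different degrees, while $U_d$ and $V_d$ are homogeneous. If one of the latter divided $P^\pm_{b,a}$, it would divide both terms. These terms are coprime. ∎

### 7.3. Proof of Theorem 7.1

Choose $L$ at least as large as the dimension of every irreducible summand of $\psi$. A *gap* is a positive integer $d\le L$ of good parity such that $R_d$ does not occur in $\psi$. Let $X_\eta\neq0$. We argue by induction on the number of gaps.

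**First step: there is no gap.** Then $Q=1_{G_0}$, and the two blocks in each pair differ by $0$ or $2$. By (3.4), (5.1) and Proposition 5.1, $X_\eta$ has the form
$$Y=[\Pi_\varphi]\cdot H\cdot\prod_{c\in C}\Delta^+_c\cdot1_{G_0}.\tag{7.1}$$
Here $C$ is a set of distinct positive integers less than $L$, of bad parity. The factor $H$ is a product of polynomials $U_dV_d$ and $\Delta_c^-$, with $d\le L$ of good parity and $c<L$ of bad parity.

We show by induction on $|C|$ that every representation (7.1) is irreducible. If $C$ is empty, this is Corollary 7.3. Otherwise let $c=\max C$ and write $Y=\Delta_c^+Y'$. Lemma 2.1 gives
$$\Delta_c^+Y=(\Delta_c^-)^2\,Y'+U_{c-1}V_{c-1}U_{c+1}V_{c+1}\,Y'.$$
Both terms on the right are irreducible by induction.

By Lemma 7.5, $\Delta_c^+=P^+_{c-1,c+1}$ is prime to $(\Delta_c^-)^2[\Pi_\varphi]H\,1_{G_0}$. It also involves the variable $x_{c/2,c/2}$, which is absent from $\Delta^+_{c'}$ for $c'<c$. So it does not divide $(\Delta_c^-)^2Y'$, and Lemma 7.4 shows that $Y$ is irreducible.

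**Second step: filling a gap.** Let $d$ be a gap and put $\psi'=\psi\oplus R_d\oplus R_d$. By induction, each $X_{\eta'}(\psi')$ is irreducible or zero. Extension by the identity embeds $A(\psi)$ in $A(\psi')$ with index at most two. From (3.2) and (3.3) we obtain
$$U_dV_d\,X_\eta=\sum_{\eta'|_{A(\psi)}=\eta}X_{\eta'}(\psi').\tag{7.2}$$
Let the two new blocks occupy positions $i,i+1$ of $\psi'_{bp}$.

If these positions form a pair, the other pairs and the factor $Q$ are unchanged. By Proposition 5.1, $U_dV_dX_\eta=P^+_{d,d}X_\eta$ is then a single $X_{\eta'}(\psi')$. The sum (7.2) also has a single term in case D when $\psi_{bp}=0$, since $A(\psi')$ is then trivial.

In all other cases, $P^+_{d,d}$ is not among the factors in Proposition 5.1, and $U_dV_d$ does not divide the unpaired factor of $\psi'_{bp}$. By Lemma 7.5, $U_dV_d$ then divides no nonzero $X_{\eta'}(\psi')$.

In every case Lemma 7.4 applies to (7.2), and $X_\eta$ is irreducible. ∎
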